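\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand\ganz{\mathbb Z}
\newcommand\real{\mathbb R}
\newcommand\EE{\mathbb E}
\newcommand\arr{\mathcal A}
\newcommand\gen{\operatorname{Span}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Root systems, affine hyperplanes, and confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite set of affine hyperplanes orthogonal to the roots of a root system defines a root-firing process. In the simply laced case, we determine all such processes that are confluent. Apart from products, translations, and factors of rank one, they are the two families found by Galashin, Hopkins, McConville, and Postnikov. In particular, confluence of the process implies freeness of the arrangement. When all roots carry the same number of hyperplanes, we also classify the free arrangements, and obtain that freeness and confluence are equivalent up to the choice of a scale and of a positive system.
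\end{abstract}
\maketitle

\section{Introduction}

Let $\Phi$ be a finite simply laced root system in the Euclidean space $\EE$, with all roots of squared length $2$, and let $\Phi^+$ be a positive system. By a \emph{deformation} we mean a family $K=(K_\al)_{\al\in\Phi^+}$ of finite, possibly empty, subsets of $\real$. It determines the affine arrangement
$$
\arr_K=\{H_{\al,c}:\al\in\Phi^+,\ c\in K_\al\},\qquad
H_{\al,c}=\{x\in\EE:(x,\al)=c\},
$$
and the \emph{root-firing process} on $\EE$ whose moves are
$$
x\longrightarrow x+\al\qquad\text{for }\al\in\Phi^+\text{ with }(x,\al)+1\in K_\al .
$$
Thus $\al$ can be fired at $x$ exactly when $x+\al$ is the mirror image of $x$ in a hyperplane of $\arr_K$. The process always stops. It is \emph{confluent} if the final point depends only on the initial one. In type $\mathrm A$, the coordinates of $x$ are the positions of labelled chips on a line, and a move pushes two chips one step in opposite directions, as in \cite{HMP}.

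Galashin, Hopkins, McConville, and Postnikov \cite{GHMP} proved confluence when all $K_\al$ equal $\{-k,\dots,k\}$ (\emph{symmetric interval-firing}) and when all $K_\al$ equal $\{-k+1,\dots,k\}$ (\emph{truncated interval-firing}). The enumeration of the weights with a given outcome led Hopkins and Postnikov \cite{HP} to a lemma on projections of root polytopes, which Cellini and Marietti \cite{CM} then studied by cutting root systems with affine subspaces.

As observed in \cite{GHMP}, the arrangements of these two processes are the extended Catalan and Shi arrangements. These are distinguished among deformations by an algebraic property: they are free, as conjectured by Edelman and Reiner \cite{ER} and proved by Yoshinaga \cite{Y}. To our knowledge, no implication between confluence and freeness was known. Here we classify the confluent deformations and determine how the two properties are related. Nothing is assumed on the finite sets $K_\al$: they need not be intervals, consist of integers, or have the same size.

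In Section~\ref{sec:notation}, we fix the notation and state the results that we quote.

In Section~\ref{sec:subspaces}, we restrict the process to affine subspaces parallel to the span of a parabolic subsystem, the subspaces considered in \cite{CM}, and show that confluence passes to the subsystem.

Section~\ref{sec:A2} contains the main argument. In type $\mathrm A_2$, we follow a few extremal firing sequences and obtain inequalities on the least and greatest elements of the three sets. These inequalities are so nearly tight that they determine the sets.

In Section~\ref{sec:classification}, we prove the classification (Theorem~\ref{thm:main}): \emph{a deformation is confluent if and only if the roots that occur in it form a root subsystem and, on each irreducible component of rank at least two, it is a translate of an extended Catalan or Shi arrangement.} The sufficiency is essentially the theorem of \cite{GHMP}; the necessity is new.

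In Section~\ref{sec:free}, we deduce that \emph{every confluent deformation is free} (Corollary~\ref{cor:free}). We then prove a converse (Theorem~\ref{thm:converse}): \emph{if $\Phi$ is irreducible and all $K_\al$ have the same size, then $\arr_K$ is free if and only if some dilation of it is confluent with respect to some positive system.} The proof shows that, in rank at least two, the extended Catalan and Shi arrangements are the only free real deformations of constant multiplicity, up to the obvious similarities. For earlier work on deformations of type $\mathrm A_2$ by intervals of integers, see \cite{AFV}.

Our arguments do not use the classification of root systems. We do not settle the case of two root lengths, where further confluent processes exist (Remark~\ref{rem:B}).

\section{Notational conventions}\label{sec:notation}

The root system $\Phi$ is simply laced, possibly reducible, and spans $\EE$. We use the following notation.

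\smallskip
\renewcommand{\arraystretch}{1.2}
$
\begin{array}{@{}l@{\qquad}l}
W & \text{the Weyl group of $\Phi$},\\
\rho & \text{the half sum of the positive roots},\\
{[a,b]} & \{j\in\ganz: a\le j\le b\},\\
I_m & \{j\in\ganz: -m/2<j\le m/2\},\text{ for an integer } m\ge1,\\
\Phi_K & \{\pm\al:\al\in\Phi^+,\ K_\al\neq\emptyset\},\text{ the \emph{support} of $K$}.
\end{array}
$
\smallskip

Thus $I_{2k}=[-k+1,k]$ and $I_{2k+1}=[-k,k]$. We denote by $\arr^{(m)}$ the arrangement with $K_\al=I_m$ for all $\al\in\Phi^+$. It is an extended Shi arrangement for even $m$ and an extended Catalan arrangement for odd $m$. Translating $\arr_K$ by $v\in\EE$ replaces $K_\al$ with $K_\al+(v,\al)$, and gives an isomorphic process.

We write $x\to^*y$ if $y$ is obtained from $x$ by a possibly empty sequence of moves. A point is \emph{stable} if no root can be fired at it. The \emph{$\al$-run} from $x$ consists in firing $\al$ as long as possible; its length may be $0$.

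An affine arrangement is called \emph{free} if its cone is free in the sense of \cite[Chapter~4]{OT}. The cone lies in $\EE\oplus\real$ and consists of the hyperplane $z=0$ and the hyperplanes $(x,\al)=cz$. We quote the following results.

\begin{thm}[\cite{GHMP}]\label{thm:ghmp}
Let $\Phi$ be irreducible and $m\geq 1$. The root-firing process of $\arr^{(m)}$ is confluent on the weight lattice of $\Phi$.
\end{thm}

\begin{thm}[\cite{Y}]\label{thm:yoshinaga}
Let $\Phi$ be irreducible and $m\geq 1$. The arrangement $\arr^{(m)}$ is free.
\end{thm}

\begin{thm}[{\cite[Theorems~4.37 and 4.137]{OT}}]\label{thm:terao}
Every localization of a free central arrangement is free. The characteristic polynomial of a free central arrangement has only integer roots.
\end{thm}

\begin{thm}[{\cite[Theorem~5.2]{S}}]\label{thm:shi}
Let $\Phi$ be irreducible and let $(k_\al)_{\al\in\Phi^+}$ be integers with $k_{\al+\be}-k_\al-k_\be\in\{0,1\}$ whenever $\al,\be,\al+\be\in\Phi^+$. Then the inequalities $k_\al<(x,\al)<k_\al+1$, for $\al\in\Phi^+$, define an alcove of the affine Weyl group.
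\end{thm}

\begin{thm}[a special case of \cite{G}]\label{thm:griggs}
For $m\ge2$, the antichains of maximum size in the product of chains $[0,m-1]^3$ are exactly its rank levels of maximum size.
\end{thm}

\section{Root firing and affine subspaces}\label{sec:subspaces}

\begin{lem}\label{lem:finite}
The firing sequences starting at a given point $x$ have bounded length. In particular, only finitely many points can be reached from $x$.
\end{lem}

\begin{proof}
Let $M>0$ be an upper bound for all the sets $K_\al$. Firing $\al$ at $y$ increases $(y,\rho)$ by at least $1$, and changes $(y,y)$ by $2((y,\al)+1)\le 2M$. Hence, if $y$ is reached in $t$ moves,
$$
(x,\rho)+t\le (y,\rho)\le \|\rho\|\sqrt{(x,x)+2Mt}.
$$
This bounds $t$.
\end{proof}

By Lemma~\ref{lem:finite}, a confluent process has the following property:
\begin{equation}\label{eq:basic}
\text{if $x\to^*y$ and $x\to^*\sigma$, with $\sigma$ stable, then $y\to^*\sigma$.}
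\end{equation}

Let $U$ be a subspace spanned by roots. We denote by $K|_U$ the deformation $(K_\al)_{\al\in\Phi^+\cap U}$ of the root system $\Phi\cap U$.

\begin{pro}\label{pro:restriction}
If $K$ is confluent on $\EE$, then $K|_U$ is confluent on $U$.
\end{pro}

\begin{proof}
Let $x\in U$ and let $R$ be the finite set of points reached from $x$ in the process of $K|_U$. Choose $v\in U^\perp$ with $(v,\delta)\ne0$ for all $\delta\in\Phi\smallsetminus U$. For large $N$, no root outside $U$ can be fired at a point of $R+Nv$. A root in $U$ can be fired at $y+Nv$ if and only if it can be fired at $y$. Hence the firing sequences from $x+Nv$ stay in the affine subspace $U+Nv$. The orthogonal projection onto $U$ identifies them with the firing sequences of $K|_U$ from $x$, and stable points correspond to stable points.
\end{proof}

\section{The root system of type \texorpdfstring{$\mathrm A_2$}{A2}}\label{sec:A2}

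In this section $\Phi^+=\{\al,\be,\ga\}$, with $\ga=\al+\be$. We write a point $x$ as $(p,q)$, where $p=(x,\al)$ and $q=(x,\be)$, and we set
$$
A=K_\al-1,\qquad B=K_\be-1,\qquad C=K_\ga-1.
$$
The moves are
$$
\begin{array}{lll}
\al: & (p,q)\to(p+2,\,q-1) & \text{if } p\in A,\\
\be: & (p,q)\to(p-1,\,q+2) & \text{if } q\in B,\\
\ga: & (p,q)\to(p+1,\,q+1) & \text{if } p+q\in C.
\end{array}
$$
We write $y\le\sigma$ if $\sigma-y$ is a nonnegative combination of $\al$ and $\be$. In the situation of \eqref{eq:basic}, we have $y\le \sigma$. Each statement below has a \emph{mirror image}, obtained by exchanging $\al$ and $\be$.

Up to Proposition~\ref{pro:integral} included, we assume that $A,B,C\subseteq\ganz$ and that the process is confluent on $\ganz^2$.

\begin{lem}\label{lem:run}
If both $\al$ and another root can be fired at $x$, then the $\al$-run from $x$ does not end at a stable point.
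\end{lem}

\begin{proof}
The run ends at a point $x+n\al$, and neither $x+\be\le x+n\al$ nor $x+\ga\le x+n\al$ holds. We conclude by \eqref{eq:basic}.
\end{proof}

\begin{lem}\label{lem:third}
If two of the sets $A,B,C$ are nonempty, then so is the third.
\end{lem}

\begin{proof}
If $A$ and $B$ are nonempty, the $\al$-run from $(\min A,\min B)$ ends at a point with $q<\min B$. By Lemma~\ref{lem:run}, $\ga$ can be fired there. If $A$ and $C$ are nonempty, the $\al$-run from a point with $p\in A$ and $p+q=\max C$ ends at a point with $p+q>\max C$, so $\be$ can be fired there. The remaining case is the mirror image of this one.
\end{proof}

Suppose now that the three sets are nonempty. Let $a,b,c$ be their least elements and $a',b',c'$ their greatest elements. Let $n_A$ be the least positive integer with $a+2n_A\notin A$, and define $n_B$ similarly. The $\al$-run from any point with $p=a$ has length $n_A$, and
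\begin{equation}\label{eq:upper}
2n_A\le a'-a+2,\qquad 2n_B\le b'-b+2.
\end{equation}

\begin{lem}\label{lem:corners}
The following assertions and their mirror images hold.
\begin{enumerate}
\item\label{it:first} $a+b+n_A\in C$.
\item\label{it:last} $c'-a-n_A\in B$.
\item\label{it:middle} $c+c'\ge 2a+2b'+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:first}) The $\al$-run from $(a,b)$ ends at $(a+2n_A,\,b-n_A)$, where $\be$ cannot be fired. By Lemma~\ref{lem:run}, $\ga$ can.

(\ref{it:last}) The $\al$-run from $(a,c'-a)$ ends at $(a+2n_A,\,c'-a-n_A)$, where $\ga$ cannot be fired. By Lemma~\ref{lem:run}, $\be$ can.

(\ref{it:middle}) Both $\be$ and $\ga$ can be fired at $x=(c-b',b')$. Fire $\be$ and then perform the $\ga$-run, say of length $t\ge0$. We reach
$$
\sigma=x+\be+t\ga=(c-b'-1+t,\ b'+2+t),
$$
and $c+1+2t\le c'+2$. We claim that $c-b'-1+t\ge a$. Eliminating $t$ from these two inequalities gives the assertion.

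Suppose that the claim is false. Then $\sigma$ is stable, so $x+\ga\to^*\sigma$. In particular $t\ge1$. For $1\le j\le t-1$, the point $x+j\ga$ has $p<a$ and $q>b'$, so $\ga$ is the only root that may be fired there. Therefore a firing sequence from $x+\ga$ to $\sigma$ passes through $x+t\ga=\sigma-\be$, and its next move must be $\be$. This is impossible, because $x+t\ga$ has $q=b'+t>b'$.
\end{proof}

\begin{lem}\label{lem:equal}
We have $n_A=n_B$. If $n$ is the common value, then $a'-a\le 2n-1$ and $b'-b\le 2n-1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:corners},
$$
2a+2b'+1\le c+c'\le (a+b+n_A)+(a+n_A+b').
$$
Together with \eqref{eq:upper}, this gives $2n_A\ge b'-b+1\ge 2n_B-1$, whence $n_A\ge n_B$. The mirror image gives $2n_B\geq a'-a+1$ and $n_B\ge n_A$.
\end{proof}

After a translation of $\ganz^2$, we may assume that $a=b=-n$. Then Lemmas~\ref{lem:corners} and~\ref{lem:equal} give
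\begin{equation}\label{eq:normal}
A,B\subseteq[-n,n-1],\qquad c'\in A\cap B,\qquad c+c'\ge 2\max(a',b')-2n+1.
\end{equation}

\begin{lem}\label{lem:nogaps}
Each of $A,B,C$ contains $[-n,n-2]$.
\end{lem}

\begin{proof}
For $e\in\{0,1\}$, let $J_e=\{-n+e+2i: 0\le i<n-e\}$. Then $[-n,n-2]=J_0\cup J_1$, and $J_0\subseteq A\cap B$ by the definition of $n$.

We first prove that $J_e\subseteq A$ implies $J_e\subseteq C$. Let $x=(-n+e,-n)$. The assumption gives $x\to^*x+(n-e)\al$. The $\be$-run from $x$ ends at $(-2n+e,n)$. If the subsequent $\ga$-run has length $t$, it ends at
$$
\sigma=x+n\be+t\ga=(-2n+e+t,\ n+t).
$$
If $t<n-e$, then $\sigma$ has $p<a$ and $q>b'$, so it is stable. But $x+(n-e)\al\not\le\sigma$, contrary to \eqref{eq:basic}. Hence $t\ge n-e$, which means that $J_e\subseteq C$.

In particular, $J_0\subseteq C$ and $c'\ge n-2$. By symmetry, it remains to prove that $J_1\subseteq A$. Let $y=(-n,c'+n)$, so that $y\to^*y+n\al$. Fire $\ga$ at $y$ and then perform the $\al$-run, say of length $j$. We reach
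$$
\tau=y+\ga+j\al=(-n+1+2j,\ c'+n+1-j).
$$
If $j\le n-2$, then $\tau$ has $q\ge c'+3>b'$ and $p+q>c'$, so it is stable. But $y+n\al\not\le\tau$, contrary to \eqref{eq:basic}. Hence $j\ge n-1$, which means that $J_1\subseteq A$.
\end{proof}

\begin{pro}\label{pro:integral}
Let $K_\al,K_\be,K_\ga$ be finite sets of integers, at least two of them nonempty. If the process is confluent on $\ganz^2$, then there exist $m\ge1$ and $u,v\in\ganz$ such that
\begin{equation}\label{eq:standard}
K_\al=u+I_m,\qquad K_\be=v+I_m,\qquad K_\ga=u+v+I_m .
\end{equation}
\end{pro}

\begin{proof}
All three sets are nonempty by Lemma~\ref{lem:third}. The conclusion is invariant under translations of $\ganz^2$, so we may assume $a=b=-n$. By \eqref{eq:normal} and Lemma~\ref{lem:nogaps}, we have $c\le -n$ and $a',b',c'\in\{n-2,n-1\}$.

Suppose that $\max(a',b')=n-1$. Then $c+c'\ge-1$, which forces $c=-n$ and $c'=n-1$. Since $c'\in A\cap B$, we obtain $A=B=C=[-n,n-1]$. This is \eqref{eq:standard} with $m=2n$.

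Suppose that $a'=b'=n-2$. Then $A=B=[-n,n-2]$, and \eqref{eq:normal} gives $c'=n-2$ and $c\ge-n-1$. If $c=-n$, we obtain \eqref{eq:standard} with $m=2n-1$. Otherwise $C=[-n-1,n-2]$, and from $x=(1-2n,n-2)$ we have the two firing sequences
\begin{gather*}
x\xrightarrow{\ \be\ }(-2n,n)\xrightarrow{\ \ga,\ n\text{ times}\ }(-n,2n)\xrightarrow{\ \al,\ n\text{ times}\ }(n,n),\\
x\xrightarrow{\ \ga,\ n\text{ times}\ }(1-n,2n-2)\xrightarrow{\ \al,\ n-1\text{ times}\ }(n-1,n-1).
\end{gather*}
Both end at stable points, which contradicts confluence.
\end{proof}

We now remove the integrality assumption.

\begin{pro}\label{pro:real}
Let $K_\al,K_\be,K_\ga$ be finite subsets of $\real$, at least two of them nonempty. If the process is confluent on $\real^2$, then \eqref{eq:standard} holds for some $m\ge1$ and $u,v\in\real$.
\end{pro}

\begin{proof}
Call a \emph{block} of $K_\delta$ a nonempty intersection of $K_\delta$ with a class modulo $\ganz$. Two blocks of two different roots determine a coset of $\ganz^2$ in $\real^2$. This coset is preserved by the moves, and on it the process is a translate of one with integer data. By Proposition~\ref{pro:integral}, the two blocks and a suitable block of the third root have the form \eqref{eq:standard}, with real $u$ and $v$.

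It follows that all three roots have blocks, and that all blocks are translates of the same $I_m$. Let $E_\delta$ be the finite nonempty set of those $u$ for which $u+I_m$ is a block of $K_\delta$. We have shown that
$$
E_\al+E_\be\subseteq E_\ga,\qquad E_\ga-E_\al\subseteq E_\be,\qquad E_\ga-E_\be\subseteq E_\al .
$$
Hence $E_\be+(E_\al-E_\al)\subseteq E_\be$. Since $E_\be$ is finite, $E_\al$ is a singleton. In the same way $E_\be$ is a singleton, and then so is $E_\ga$.
\end{proof}

\section{Confluent deformations}\label{sec:classification}

We return to an arbitrary simply laced root system $\Phi$.

\begin{thm}\label{thm:main}
A deformation $K$ is confluent if and only if the following conditions hold.
\begin{enumerate}
\item\label{it:sub} The support $\Phi_K$ is a root subsystem of $\Phi$.
\item\label{it:comp} For each irreducible component $\Psi$ of $\Phi_K$ of rank at least two, there exist $m\ge1$ and $v\in\gen\Psi$ such that
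$$K_\al=(v,\al)+I_m\qquad\text{for all }\al\in\Psi\cap\Phi^+.$$
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $K$ is confluent. Two roots of $\Phi_K$ that are neither proportional nor orthogonal span a plane $U$ with $\Phi\cap U$ of type $\mathrm A_2$. By Propositions~\ref{pro:restriction} and~\ref{pro:real}, $K|_U$ has the form \eqref{eq:standard}. In particular $\Phi\cap U\subseteq\Phi_K$. Thus $\Phi_K$ is stable under the reflections in its elements, which proves (\ref{it:sub}).

Let $\Psi$ be as in (\ref{it:comp}) and let $\Psi^+=\Psi\cap\Phi^+$. The graph on $\Psi^+$ in which nonorthogonal roots are adjacent is connected and has more than one vertex. Hence there is a single $m$ such that $K_\al=u_\al+I_m$ for all $\al\in\Psi^+$, with $u_\al\in\real$. Moreover $u_{\al+\be}=u_\al+u_\be$ whenever $\al,\be,\al+\be\in\Psi^+$. Choose $v\in\gen\Psi$ with $(v,\al)=u_\al$ for the simple roots $\al$ of $\Psi^+$. By induction on the height, this equality holds on all of $\Psi^+$.

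Conversely, assume (\ref{it:sub}) and (\ref{it:comp}). Firing a root does not change the scalar products with the roots orthogonal to it. So the process is the product of the processes of the components of $\Phi_K$, and it suffices to treat one component $\Psi$. If $\Psi$ has rank one, at most one move is available at each point. Otherwise, after a translation, $K_\al=I_m$ for all $\al\in\Psi^+$. For $x\in\gen\Psi$, let
$$\Psi_x=\{\al\in\Psi:(x,\al)\in\ganz\}.$$
This root subsystem does not change along a firing sequence, and contains all the roots that are fired. The projection of $x$ onto $\gen\Psi_x$ is a weight of $\Psi_x$. We conclude by applying Theorem~\ref{thm:ghmp} to each component of $\Psi_x$.
\end{proof}

\begin{cor}\label{cor:full}
Let $\Phi$ be irreducible of rank at least two, and let all $K_\al$ be nonempty. Then $K$ is confluent if and only if $\arr_K$ is a translate of an extended Catalan or Shi arrangement. \qed
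\end{cor}

\begin{rem}
If all $K_\al$ consist of integers, Theorem~\ref{thm:main} also characterizes confluence on the weight lattice, which is the setting of \cite{GHMP}. Indeed, the two simple roots of a subsystem $\Phi\cap U$ of type $\mathrm A_2$ belong to a simple system of $\Phi$, so every point of $\ganz^2$ is the projection of a weight. In the proof of Proposition~\ref{pro:restriction}, start from such a weight and take $v$ in the weight lattice and $N$ an integer. Then use Proposition~\ref{pro:integral} in place of Proposition~\ref{pro:real}.
\end{rem}

\section{Confluence and freeness}\label{sec:free}

\begin{cor}\label{cor:free}
If $K$ is confluent, then $\arr_K$ is free.
\end{cor}

\begin{proof}
The module of logarithmic derivations of the cone is the direct sum of the submodule generated by the Euler derivation and the submodule $D_0$ of derivations that kill $z$. Decompose $\EE$ orthogonally into the spans of the components of $\Phi_K$ and their common orthogonal complement. Accordingly, $D_0$ is the direct sum of a free module and of the modules $D_0$ of the components, with scalars extended to the polynomial ring of $\EE\oplus\real$. For a component $\{\pm\al\}$, this module is free on the generator
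$$\prod_{c\in K_\al}\big((x,\al)-cz\big)\,\partial_\al .$$
For the other components, it is free by Theorems~\ref{thm:main} and~\ref{thm:yoshinaga}.
\end{proof}

For the converse, we again start in rank two.

\begin{lem}\label{lem:freeA2}
Let $\Phi^+=\{\al,\be,\al+\be\}$, and let $K_\al,K_\be,K_{\al+\be}\subseteq\real$ all have size $m\ge1$. Suppose that $\arr_K$ is free. Then the three sets are arithmetic progressions with a common difference $d>0$ (arbitrary if $m=1$). Their midpoints satisfy
$$
\mu_{\al+\be}-\mu_\al-\mu_\be=
\begin{cases}
0&\text{if $m$ is odd},\\
\pm d/2&\text{if $m$ is even}.
\end{cases}
$$
\end{lem}

\begin{proof}
List the elements of $K_\al$, $K_\be$, and $-K_{\al+\be}$ in increasing order as $a_i$, $b_j$, and $c_l$, with indices in $[0,m-1]$. The triple points of $\arr_K$ correspond to the elements of
$$
F=\{(i,j,l): a_i+b_j+c_l=0\},
$$
which is an antichain in $[0,m-1]^3$. There are $3m^2-3|F|$ double points. Hence the characteristic polynomial of the cone is
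$$
(t-1)\big(t^2-3mt+3m^2-|F|\big).
$$
Its roots are real by Theorem~\ref{thm:terao}, so $|F|\ge\lceil 3m^2/4\rceil$. For $m=1$, this is the assertion.

Let $m\ge2$. The rank sizes of $[0,m-1]^3$ are symmetric and unimodal. The level $i+j+l=3(m-1)/2+e$ has $(3m^2+1)/4-e^2$ elements when $|e|\le (m+1)/2$. Therefore the largest levels are those with $|e|\le1/2$, and they have $\lceil 3m^2/4\rceil$ elements. By Theorem~\ref{thm:griggs},
$$
F=\{(i,j,l): i+j+l=r\},\qquad\text{with } |r-3(m-1)/2|\le 1/2 .
$$

Let $i,j,l\in[0,m-2]$ with $i+j+l\in\{r-1,r-2\}$. Comparing the three elements of $F$ in $(i,j,l)+\{0,1\}^3$, we find
\begin{equation}\label{eq:gaps}
a_{i+1}-a_i=b_{j+1}-b_j=c_{l+1}-c_l .
\end{equation}
If $m=2$, then \eqref{eq:gaps} applies to $(0,0,0)$, so the three gaps agree. If $m\ge3$ and $i\in[0,m-3]$, then $0\le r-2-i\le 2m-4$, so there are $j,l\in[0,m-2]$ with $i+j+l=r-2$. Applying \eqref{eq:gaps} to $(i,j,l)$ and to $(i+1,j,l)$ gives $a_{i+1}-a_i=a_{i+2}-a_{i+1}$. Thus $K_\al$ is an arithmetic progression, and by symmetry so are the other two sets. They have the same difference $d$ by \eqref{eq:gaps}.

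Finally, any element of $F$ gives $\mu_{\al+\be}-\mu_\al-\mu_\be=d\,\big(r-3(m-1)/2\big)$.
\end{proof}

Freeness does not depend on the scale or on the positive system, whereas the firing process depends on both. Setting $K_{-\al}=-K_\al$, the arrangement $\arr_K$ defines a process for every positive system of $\Phi$.

\begin{thm}\label{thm:converse}
Let $\Phi$ be irreducible of rank at least two, and let $|K_\al|=m\ge1$ for all $\al\in\Phi^+$. The following are equivalent.
\begin{enumerate}
\item\label{it:free} $\arr_K$ is free.
\item\label{it:sim} $\arr_K$ is the image of $\arr^{(m)}$ under a map $x\mapsto v+d\,w(x)$, with $v\in\EE$, $d>0$, and $w\in W$.
\item\label{it:conf} Some dilation of $\arr_K$ is confluent with respect to some positive system.
\end{enumerate}
\end{thm}

\begin{proof}
If (\ref{it:sim}) holds, then $d^{-1}\arr_K$ is a translate of the arrangement $\arr^{(m)}$ formed with the positive system $w(\Phi^+)$. So (\ref{it:conf}) follows from Theorem~\ref{thm:main}. By Corollary~\ref{cor:free}, (\ref{it:conf}) implies (\ref{it:free}).

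Assume (\ref{it:free}), and let $U$ be a plane with $\Phi\cap U$ of type $\mathrm A_2$. The localization of the cone of $\arr_K$ at $U^\perp\oplus 0$ is the cone of $\arr_{K|_U}$, up to a trivial factor. By Theorem~\ref{thm:terao}, we can apply Lemma~\ref{lem:freeA2} to $K|_U$. Since $\Phi$ is irreducible, all $K_\al$ are arithmetic progressions with the same difference. After a dilation, this difference is $1$. Let $\mu_\al$ be the midpoint of $K_\al$.

If $m$ is odd, translate so that $\mu_\al=0$ for all simple roots $\al$. By Lemma~\ref{lem:freeA2} and induction on the height, $\mu_\al=0$ for all $\al\in\Phi^+$. Hence $\arr_K=\arr^{(m)}$.

If $m$ is even, translate so that $\mu_\al=1/2$ for all simple roots $\al$, and set $k_\al=\mu_\al-1/2$ for $\al\in\Phi^+$. Lemma~\ref{lem:freeA2} gives $k_{\al+\be}-k_\al-k_\be\in\{0,1\}$ whenever $\al,\be,\al+\be\in\Phi^+$. Hence the $k_\al$ are integers, and they define an alcove by Theorem~\ref{thm:shi}. For each $\al$, the set $K_\al$ singles out the $m/2$ hyperplanes $H_{\al,c}$, with $c\in\ganz$, nearest to this alcove on each side. The arrangement $\arr^{(m)}$ has the same description in terms of the fundamental alcove. The affine Weyl group is transitive on alcoves, so one of its elements maps $\arr^{(m)}$ to $\arr_K$.
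\end{proof}

\begin{rem}
In rank one, (\ref{it:free}) and (\ref{it:conf}) always hold. In higher rank, the assumption on the sizes cannot be dropped. In type $\mathrm A_2$, the deformation with $K_\al=K_\be=\{0\}$ and $K_{\al+\be}=\{0,1\}$ has a supersolvable cone, so it is free. By Corollary~\ref{cor:full}, it is not confluent for any scale or positive system.
\end{rem}

\begin{rem}\label{rem:B}
When there are two root lengths, the firing condition reads $(x,\al^\vee)+1\in K_\al$, and confluence no longer forces the sets $K_\al$ to be intervals. In type $\mathrm B_n$, the weight lattice has two classes modulo the root lattice. For a short root $\al$, only the odd elements of $K_\al$ are used on one class, and only the even ones on the other. Let $k,k',k''\ge1$. Take $K_\al=[-k,k]$ for long $\al$. For short $\al$, let $K_\al$ consist of the odd elements of $[-k',k']$ and the even elements of $[-k'',k'']$. On each class we obtain a symmetric interval-firing process with one positive parameter for each root length, which is confluent by \cite{GHMP}. We do not know whether Corollary~\ref{cor:free} holds for all crystallographic root systems.
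\end{rem}

\end{document}
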